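\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On singularly perturbed elliptic equations in divergence form: concentration on degenerate stationary submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is concerned with solutions of
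\begin{equation}\label{E}
\begin{cases}
-\eps^2\dv\big(J(x)\nabla u\big)+V(x)u=u^p & \text{in }\R^N,\\
u>0 & \text{in }\R^N,\\
u(x)\to0 & \text{as }|x|\to\infty,
\end{cases}
\end{equation}
which concentrate along a compact submanifold as $\eps\to0$. Here $N\ge2$, $p>1$, $V$ is a scalar potential and $J$ is a matrix field. For $J\equiv I$, problem \eqref{E} describes semiclassical standing waves of the nonlinear Schr\"odinger equation.

The theory of concentration at points developed in two stages. Floer and Weinstein \cite{FW} needed a non-degenerate critical point of $V$. This hypothesis was later replaced by topological ones, such as the presence of a strict local minimum; see \cite{ABC,dPF,Li,Rab}. Pomponio and Secchi \cite{PS} carried the second stage over to a general $J$, where the place of $V$ is taken by
\[
\Gamma=V^{\frac{p+1}{p-1}-\frac N2}(\det J)^{\frac12}.
\]

For concentration on sets of dimension $k\ge1$, Ambrosetti, Malchiodi and Ni \cite{AMN} treated spheres in the radial case. They conjectured that, along a sequence $\eps_j\to0$, solutions concentrate on any non-degenerate stationary submanifold of
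\begin{equation}\label{AMN}
\Sigma\mapsto\int_\Sigma V^{\frac{p+1}{p-1}-\frac{N-k}2}.
\end{equation}
The conjecture was proved by del Pino, Kowalczyk and Wei \cite{dPKW} for plane curves, by Wang, Wei and Yang \cite{WWY} for hypersurfaces, and by Mahmoudi, Subiabre S\'anchez and Yao \cite{MSY} for every $k$. To our knowledge, all constructions without symmetry require non-degeneracy, so that only the first stage has been reached.

The obstacle is the resonance studied by Malchiodi and Montenegro \cite{MM}. The solutions have Morse index of order $\eps^{-k}$, which puts them out of reach of the penalization method, and the linearized operator is singular for many values of $\eps$. If $\Sigma$ is non-degenerate, there is one approximate solution for each $\eps$, and one discards the resonant values. If $\Sigma$ is degenerate, there is a family of approximate solutions parametrized by the Jacobi fields. Eigenvalues can cross zero along this family, and discarding values of $\eps$ need not restore invertibility.

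Here we replace non-degeneracy by a topological condition, for every $k$, allowing degeneracies of any finite order. The coefficients satisfy:
\begin{description}
\item[(V)] $V\in C^\infty(\R^N)$ and $\inf V>0$;
\item[(J)] $J\in C^\infty(\R^N,\R^{N\times N})$ is symmetric and $C^{-1}I\le J\le CI$.
\end{description}
The location of the solutions is governed by the Riemannian metric $g=VJ^{-1}$ and by the weighted area
\[
\cA(\Sigma)=\int_\Sigma\Gamma\,d\mathcal H^k_g .
\]
For $k=0$ this is the function of \cite{PS}, and for $J\equiv I$ it is \eqref{AMN}.

Let $\Sigma$ be a closed, connected, embedded $k$-dimensional submanifold which is stationary for $\cA$. We write nearby submanifolds as graphs $\Sigma_\psi=\{\exp_y\psi(y)\}$ of sections $\psi$ of the $g$-normal bundle, and we put $dy=\Gamma\,d\mathcal H^k_g$ on $\Sigma$. Let $\cM(\psi)$ be the $L^2(dy)$-gradient of $\cA(\psi):=\cA(\Sigma_\psi)$, and let $\cL=D\cM(0)$ be the Jacobi operator. Let $\chi_1,\dots,\chi_d$ be an orthonormal basis of $\ker\cL$, and $P$ the projection onto $\ker\cL$. For small $\xi\in\R^d$, the implicit function theorem gives a unique small $\psi^0_\xi$ with
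\[
P\psi^0_\xi=\xi\cdot\chi,\qquad (1-P)\cM(\psi^0_\xi)=0 .
\]
The critical points of $A(\xi)=\cA(\psi_\xi^0)$ correspond to the stationary submanifolds near $\Sigma$. We assume:
\begin{description}
\item[(A1)] $|\nabla A(\xi)|\ge c|\xi|^m$ near $0$, for some $c>0$ and some integer $m\ge1$;
\item[(A2)] the critical groups $H_*\big(\{A\le A(0)\},\{A\le A(0)\}\setminus\{0\};\mathbb Z_2\big)$ are not all zero.
\end{description}
Both conditions hold trivially if $d=0$. Condition {\bf(A2)} holds at a strict local minimum or maximum of $A$, and whenever $\nabla A$ has nonzero local degree. The Morse index of $\cL$ is arbitrary.

Put $n=N-k$, and let $w$ be the positive radial solution in $H^1(\R^n)$ of $-\Delta w+w=w^p$. Our main results are the following.

\begin{theorem}\label{th:1}
Let {\bf(V)} and {\bf(J)} hold, and let $1\le k\le N-1$ and $(n-2)p<n+2$. Suppose that $\Sigma$ satisfies {\bf(A1)} and {\bf(A2)}. Then there are $\eps_j\to0$ with $\eps_{j+1}/\eps_j\to1$, sections $\psi_j\to0$ in $C^\infty$, and solutions $u_j$ of \eqref{E} with $\eps=\eps_j$, such that
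\[
u_j-V^{\frac1{p-1}}\,w\big(\operatorname{dist}_g(\cdot,\Sigma_{\psi_j})/\eps_j\big)\to0
\]
uniformly in a fixed neighborhood of $\Sigma$, and $u_j\to0$ uniformly outside it.
\end{theorem}

For analytic coefficients no restriction on the degeneracy is left.

\begin{theorem}\label{th:2}
Let {\bf(V)} and {\bf(J)} hold, let $(n-2)p<n+2$, and let $J$, $V$ be real analytic near $\Sigma$. The conclusion of Theorem \ref{th:1} holds in each of the following cases:
\begin{description}
\item[$(a)$] $\Sigma$ is a strict local minimizer of $\cA$;
\item[$(b)$] $\Sigma$ is an isolated stationary submanifold satisfying {\bf(A2)}.
\end{description}
\end{theorem}

The next result is the counterpart, for hypersurfaces, of the condition $\min_\Lambda\Gamma<\min_{\de\Lambda}\Gamma$ of \cite{PS}. It involves only an inequality on a boundary, and it covers all supercritical exponents.

\begin{theorem}\label{th:3}
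Let {\bf(V)} and {\bf(J)} hold, $2\le N\le7$ and $p>1$. Let $\Lambda$ be a smooth bounded domain with disconnected boundary, and let $J$, $V$ be real analytic near $\overline\Lambda$. Suppose that
\[
H_g+\de_\nu\log\Gamma>0\quad\text{on }\de\Lambda,
\]
where $\nu$ is the outer $g$-unit normal and $H_g=\dv_{\de\Lambda}\nu$. Then the conclusion of Theorem \ref{th:1} holds for some hypersurface $\Sigma\subset\Lambda$.
\end{theorem}

For instance, let $J\equiv I$ and let $V$ be analytic. It is enough that $(\frac{p+1}{p-1}-\frac12)\,x\cdot\nabla V+(N-1)V$ be negative on a sphere $|x|=R_1$ and positive on a larger sphere $|x|=R_2$. For radial $V$ this is a condition of the kind used in \cite{AMN}.

The proof never inverts the linearized operator. We treat $\eps$ as an unknown and work at an energy scale $\eps^K$, with $K$ large. At that scale the functional is almost even in the perturbation. As $\eps$ decreases through an interval, the Morse index of its quadratic part grows, and a Borsuk--Ulam argument turns this growth into a critical point. The lack of exact symmetry is handled cell by cell, an idea which comes from the perturbation method of Bahri--Berestycki \cite{BB} and Struwe \cite{St}. The necessary bound on the resonant modes has two sources. One is the monotonicity in $\eps$ of the small eigenvalues, already exploited in \cite{MM,MSY}. The other is an inequality of Kuo--Verdier type \cite{Ve} for the reduced energy.

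As in the conjecture of \cite{AMN}, we obtain a sequence of values of $\eps$ and not all small values. We do not treat degeneracies of infinite order, which can occur for non-analytic coefficients.

Sections 2 and 3 contain the construction of approximate solutions. Section 4 deals with the linearized operator and Section 5 with the reduced energy. Theorem \ref{th:1} is proved in Section 6, and Theorems \ref{th:2} and \ref{th:3} in Section 7.

\begin{center}\textbf{Notation}\end{center}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Sigma,dy)$ and $\|\cdot\|_s$ is the norm of $H^s(\Sigma)$. Also $\|a\|_{(\eps)}^2=\eps^2\|\nabla a\|_0^2+\|a\|_0^2$.
\item Homology and cohomology have coefficients in $\mathbb Z_2$.
\item $C$ and $c$ are positive constants independent of $\eps$ and $\xi$.
\item $O(\eps^\infty)$ is a quantity smaller than every power of $\eps$.
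\end{itemize}

\section{The energy near $\Sigma$}

Let $L=-\Delta+1-pw^{p-1}$ on $\R^n$. We use the following classical facts (see \cite{Kw} and \cite[Section 3]{MSY}). The operator $L$ has one negative eigenvalue $-\lambda$, with a radial, exponentially decaying eigenfunction $Z$, normalized by $\int Z^2=1$. Its kernel is spanned by the $\de_iw$. It is coercive in $H^1$ on the $L^2$-orthogonal complement of these $n+1$ functions. All derivatives of $w$ are $O(w)$. By the Pohozaev identity, the energy of $w$ is $c_0=\frac1n\int|\nabla w|^2$.

Let $E$ be the normal bundle of $\Sigma$, with points $(y,z)$ and measure $dz\,dy$. Let $\nabla$ be the normal connection, $\nabla^h$ the corresponding horizontal derivative on $E$, and $\nabla_z$ the vertical one. By rotation invariance, $w$, $Z$ and $L$ are defined on each fiber $E_y$, and $L$ commutes with $\nabla^h$. The operator $\cL$ is $\nabla^*\nabla$ plus a term of order zero.

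Fix a tubular neighborhood of $\Sigma$ of radius $3r$. Fix also a smooth function $\omega>0$ which equals $V^{1/(p-1)}$ there and is constant outside a compact set. Let $s_0=2w(0)\max\omega$. Let $f$ vanish on $(-\infty,0]$, equal $s^p$ on $[0,s_0]$, be smooth on $(0,\infty)$, and be affine for large $s$. With $F(s)=\int_0^sf$, put
\[
I_\eps(u)=\frac12\int_{\R^N}\big(\eps^2J\nabla u\cdot\nabla u+Vu^2\big)-\int_{\R^N}F(u).
\]

Suppose that $u=\omega v$ is supported in the tube and $0\le v\le2w(0)$. Use the coordinates $x=\exp_y(\psi(y)+\eps z)$. Since $V^{\frac{p+1}{p-1}}dx=\Gamma\,d\mathrm{vol}_g$, an integration by parts shows that $\eps^{-n}I_\eps(u)$ equals
\begin{equation}\label{cI}
\cI(\eps,\psi,v)=\int_E\Big[\frac12\big|\big(\eps\nabla^hv-\nabla\psi\cdot\nabla_zv,\ \nabla_zv\big)\big|_g^2+\frac{1-\eps^2q}2v^2-\frac{v^{p+1}}{p+1}\Big]\rho\,dz\,dy .
\end{equation}
The metric $g$, the density $\rho$ and $q=\dv(J\nabla\omega)/(V\omega)$ are smooth and are evaluated at $\psi(y)+\eps z$. On the zero section, $\rho=1$ and $g$ is the product metric.

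Let $S(\eps,\psi,v)$ be the gradient of $\cI$ in $v$, with respect to $dz\,dy$. Replacing $\psi$ by $\psi+b$ amounts to replacing $v(y,z)$ by $v(y,z-b/\eps)$. Therefore
\begin{equation}\label{inv}
\de_\psi\cI[b]=-\frac1\eps\int_ES\;b\cdot\nabla_zv,\qquad
\de_\psi S[b]=\frac1\eps\Big(b\cdot\nabla_zS-\de_vS[b\cdot\nabla_zv]\Big).
\end{equation}

\section{The approximate solutions}

Let $\cW$ be the space of smooth functions on $E$ each of whose derivatives is bounded by $C(1+|z|)^lw$ for some $C$ and $l$. For $\varphi\in\cW$ there are a unique $v\in\cW$ and a unique section $h$ with
\begin{equation}\label{fiber}
Lv=\varphi+h\cdot\nabla_zw,\qquad\int_{E_y}v\,\nabla_zw\,dz=0\quad\text{for all }y .
\end{equation}
This follows from the Fredholm alternative on each fiber, the barrier $|z|^{l+1}w$, and elliptic estimates.

We use formal series in $(\eps,\psi)$. A term of \emph{degree} $j+l$ is $\eps^j$ times a homogeneous polynomial of degree $l$ in $\psi$ and its derivatives. Its coefficients lie in $\cW$, or are smooth on $\Sigma$ if the series is a section.

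\begin{lemma}\label{le:formal}
There are formal series $v=w+\cdots$ and $\cH$ such that
\begin{equation}\label{formal}
S(\eps,\psi,v)=-\eps\,\cH\cdot\nabla_zw,\qquad\int_{E_y}v\,\nabla_zw\,dz=0 .
\end{equation}
The coefficient of $\eps^j$ involves derivatives of $\psi$ of order at most $j+1$ in $v$, and at most $j+2$ in $\cH$. The series $\cE(\eps,\psi)=\cI(\eps,\psi,v)$ satisfies
\begin{equation}\label{gradE}
\cE(0,\psi)=c_0\cA(\psi),\qquad\nabla_\psi\cE=T\cH,
\end{equation}
where $T=\int_{E_y}\nabla_zv\otimes\nabla_zw\,dz$ is $c_0I$ plus terms of positive degree. In particular $\cH(0,0)=0$ and $D_\psi\cH(0,0)=\cL$.
\end{lemma}

\begin{proof}
We first solve $S=h\cdot\nabla_zw$. The part of $S$ of a given degree is $L$ applied to the part of $v$ of that degree, plus terms built from lower degrees. These terms have coefficients in $\cW$, because $w^{p-i}v_1\cdots v_i\in\cW$ whenever $v_1,\dots,v_i\in\cW$. So \eqref{fiber} determines $v$ and $h$ recursively. The section $\psi$ enters \eqref{cI} only through $\psi$ and $\nabla\psi$, and every further tangential derivative comes with a factor $\eps$. By induction, the coefficients of $\eps^j$ in $v$ and $h$ involve derivatives of order at most $j+1$.

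For $\eps=0$ we have $S=\rho(-\mathsf g^{ij}\de_{z_i}\de_{z_j}v+v-v^p)$. Here $\mathsf g=\mathsf g(y)$ is the Gram matrix of the differentials of the functions $x^i-\psi^i(y)$ which define $\Sigma_\psi$, the $x^i$ being the fiber coordinates. The function $w(\mathsf g^{-1/2}z)$ is even and solves $S=0$. By uniqueness its Taylor series is $v|_{\eps=0}$, and $h=-\eps\cH$ for some series $\cH$. Moreover $\cE(0,\psi)=c_0\int_\Sigma\rho\sqrt{\det\mathsf g}\,dy$, which is $c_0\cA(\psi)$ by the coarea formula.

Finally, differentiating the normalization gives $\int_{E_y}D_\psi v[b]\,\nabla_zw\,dz=0$. So \eqref{inv} yields $D_\psi\cE[b]=\int_E(\cH\cdot\nabla_zw)(b\cdot\nabla_zv)=\langle T\cH,b\rangle$.
\end{proof}

The operator $\cL$ is invertible on smooth sections orthogonal to its kernel. Hence the equations
\[
\cH(\eps,\psi)=\mu\cdot\chi,\qquad P\psi=\xi\cdot\chi
\]
can be solved recursively by power series $\psi=\psi(\eps,\xi)$ and $\mu=\mu(\eps,\xi)$, without constant terms and with $\de_{\xi_i}\psi(0,0)=\chi_i$. Put $\Phi(\eps,\xi)=\cE(\eps,\psi(\eps,\xi))$. By \eqref{gradE},
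\begin{equation}\label{mu}
\nabla_\xi\Phi=\big(c_0I+\text{terms of positive degree}\big)\mu .
\end{equation}

We fix the exponents
\[
\tau=\frac1{2m},\qquad\sigma=\frac\tau8,\qquad\gamma=\min\Big\{1,\,p-1,\,\frac2N\Big\},\qquad K=\Big\lceil\frac{10(k+3)}\gamma\Big\rceil .
\]
From now on all series are truncated at a degree $M$, large in terms of $K$ and $m$. In particular \emph{$\Phi$ is a polynomial}.

Fix a small $\beta>0$, and let $\eps_0\to0$. The parameters are $\zeta=(t,\xi)$, with
\[
\eps=e^t\eps_0,\qquad-3\beta\le t\le0,\qquad|\xi|\le2\eps_0^\tau .
\]
Write $\psi_\zeta=\psi(\eps,\xi)$. It is $O(\eps^\tau)$ in every $C^l$ norm.

To work on a fixed space, take a cut-off $\theta$ equal to $1$ on $[0,r]$ and to $0$ beyond $2r$. Define a diffeomorphism $\Theta_\zeta$ of $\R^N$, equal to the identity outside the tube, by
\[
\Theta_\zeta(\exp_yx)=\exp_y\Big(x+\theta(|x|)\big(\psi_\zeta(y)+(e^t-1)x\big)\Big).
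\]
Let $H$ be the Hilbert space with norm $\|v\|^2=\eps_0^{-n}\int(\eps_0^2|\nabla v|^2+Vv^2)$, and put
\[
I_\zeta(v)=\eps^{-n}I_\eps\big(\omega\cdot(v\circ\Theta_\zeta^{-1})\big).
\]
Changing variables moves $\zeta$ into the coefficients, so $I_\zeta(v)$ is $C^1$ in $(\zeta,v)$. We identify $\exp_y(\eps_0z)$ with $(y,z)\in E$. On $\{\eps_0|z|\le r\}$ the functional $I_\zeta$ is then given by $\cI(\eps,\psi_\zeta,\cdot)$.

Let $\ell=(\log\eps_0)^2$, and let $\eta$ be a radial cut-off at scale $\ell$, equal to $1$ for $|z|\le\ell$ and to $0$ for $|z|\ge2\ell$. The approximate solution is $v_\zeta=\eta\,v(\eps,\psi_\zeta)$. Since $v(\eps,\psi_\zeta)$ is a polynomial in $(\eps,\xi)$ with coefficients in $\cW$,
\begin{equation}\label{vz}
\eps^{-\tau}|v_\zeta-\eta w|+\eps^{-1}|\de_tv_\zeta|+|\de_\xi v_\zeta|\le C(1+|z|)^C\eta w .
\end{equation}

\begin{lemma}\label{le:approx}
If $M$ is large, then $|\mu|\le C|\nabla_\xi\Phi|+C\eps^{2K}$ and
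\[
I_\zeta(v_\zeta)=\Phi(\eps,\xi)+O(\eps^{2K}),\qquad
DI_\zeta(v_\zeta)=-\eps\,\eta\,(\mu\cdot\chi)\cdot\nabla_zw+O(\eps^{2K}).
\]
The last error is a function supported in $|z|\le2\ell$, estimated pointwise. Both errors obey the same bound after one differentiation in $\zeta$.
\end{lemma}

\begin{proof}
For $|z|\le2\ell$ we have $|v(\eps,\psi_\zeta)/w-1|\le\frac12$. So Taylor's formula applies to the powers of $v$ as well as to the coefficients of \eqref{cI}. The remainders in \eqref{formal}, in \eqref{mu} and in the energy, together with their $\zeta$-derivatives, are $O(\ell^C\eps^{\tau(M-1)})$. The cut-off and the tails of the integrals contribute $O(\eps^\infty)$, because $w\le Ce^{-\ell}$ for $|z|\ge\ell$.
\end{proof}

\section{The linearized operator}

Let $Q_\zeta=D^2I_\zeta(v_\zeta)$. By \eqref{vz}, the forms $Q_\zeta$, $\de_tQ_\zeta$ and $\de_\xi Q_\zeta$ are uniformly bounded on $H$. Every $\phi\in H$ can be written uniquely as
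\[
\phi=\eta\,(a_\phi Z+b_\phi\cdot\nabla_zw)+\phi^\perp,
\]
where $a_\phi$ is a function on $\Sigma$, $b_\phi$ is a section, and $\phi^\perp$ is orthogonal on each fiber to $\eta Z$ and $\eta\nabla_zw$. The norm $\|\phi\|$ is uniformly equivalent to $\|a_\phi\|_{(\eps)}+\|b_\phi\|_{(\eps)}+\|\phi^\perp\|$. We shall work in the space
\[
H_0=\{\phi\in H: Pb_\phi=0\},
\]
which does not depend on $\zeta$.

\begin{lemma}\label{le:Q}
We have $Q_\zeta(\phi^\perp,\phi^\perp)\ge c\|\phi^\perp\|^2$ and
\begin{align}
Q_\zeta(\phi,\phi')={}&\eps^2\langle\nabla a_\phi,\nabla a_{\phi'}\rangle-\lambda\langle a_\phi,a_{\phi'}\rangle+c_0\eps^2\langle\nabla b_\phi,\nabla b_{\phi'}\rangle\notag\\
&+Q_\zeta(\phi^\perp,\phi'^\perp)+O(\eps^{\tau/2})\|\phi\|\|\phi'\|,\label{Q}\\
\de_tQ_\zeta(\eta aZ,\eta aZ)={}&2\eps^2\|\nabla a\|_0^2+o(1)\|a\|_{(\eps)}^2 .\label{dQ}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{cI} and \eqref{vz}, for $|z|\le2\ell$ the coefficients of $Q_\zeta$ differ by $O(\eps^{\tau/2})$ from those of
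\[
\int_E\eps^2|\nabla^h\phi|^2+|\nabla_z\phi|^2+(1-pw^{p-1})\phi^2 .
\]
In the same region, the coefficients of $\de_tQ_\zeta$ differ by $o(1)$ from those of $2\eps^2\int_E|\nabla^h\phi|^2$. The decomposition of $\phi$ commutes with $\nabla^h$. Moreover $L(\eta Z)=-\lambda\eta Z+O(\eps^\infty)$ and $L(\eta\nabla_zw)=O(\eps^\infty)$. This proves \eqref{Q} and \eqref{dQ}.

For the coercivity, split $\phi^\perp$ by a partition $\eta_1^2+\eta_2^2=1$ with transition in $\ell/2\le|z|\le\ell$. The resulting error is $O(\ell^{-1})\|\phi^\perp\|^2$. On the support of $\eta_2$ the potential $f'(\omega v_\zeta)$ is $o(1)$. On each fiber, the components of $\eta_1\phi^\perp$ along $Z$ and $\nabla_zw$ are negligible, so the coercivity of $L$ applies.
\end{proof}

\begin{lemma}\label{le:index}
There are a subspace $W\subset H_0$ of dimension $j=O(\eps_0^{-k})$ and a bounded linear map $\Pi\colon H_0\to\R^{j-1}$ such that, for all $|\xi|\le2\eps_0^\tau$,
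\[
Q_\zeta\le-c\|\cdot\|^2\ \text{ on }W\text{ if }t=-2\beta,\qquad
Q_\zeta\ge c\|\cdot\|^2\ \text{ on }\ker\Pi\text{ if }t\ge-\beta/2 .
\]
\end{lemma}

\begin{proof}
Let $W$ consist of the functions $\eta aZ$, where $a$ is spanned by eigenfunctions of $\nabla^*\nabla$ with eigenvalue at most $\lambda e^{3\beta}\eps_0^{-2}$. Let $\Pi\phi$ list the Fourier coefficients of $a_\phi$ with eigenvalue at most $\lambda e^{2\beta}\eps_0^{-2}$, and those of $b_\phi$ with eigenvalue at most $s\eps_0^{-2}$. Both inequalities follow from \eqref{Q}. By Weyl's law, the number of these coefficients is less than $j$ if $s=s(\beta)>0$ is small.
\end{proof}

Formula \eqref{Q} is too rough for slowly varying $b_\phi$. We call a section \emph{slow} if it is spanned by eigensections of $\cL$ with eigenvalue at most $\eps_0^{2\sigma-2}$. For slow $b$, elliptic estimates give $\eps^j\|b\|_{j+s}\le C\eps^{j\sigma}\|b\|_s$ for $s=0,1,2$.

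\begin{lemma}\label{le:Y}
For slow $b$, put $Y_b=\eta\,(b\cdot\nabla_zv-\eps D_\psi v[b])$, evaluated at $(\eps,\psi_\zeta)$. Then $\|Y_b\|\le C\|b\|_2$ and $\|b_{Y_b}-b\|_0\le C\eps^\tau\|b\|_2$. For all $\phi\in H$,
\[
Q_\zeta(Y_b,\phi)=c_0\eps^2\langle\cL b,b_\phi\rangle+O\big(\eps^{2+\sigma}+\eps|\mu|\big)\|b\|_2\|\phi\| .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from the count of derivatives in Lemma \ref{le:formal}. Differentiate \eqref{formal} in the direction $b$ and use \eqref{inv}. This gives
\[
\de_vS\big[b\cdot\nabla_zv-\eps D_\psi v[b]\big]=\eps^2D_\psi\cH[b]\cdot\nabla_zw-\eps\,\nabla_z^2w(b,\cH),
\]
up to terms due to the truncation.

In the Taylor remainder of \eqref{formal}, and in its $\psi$-derivative, a derivative of order $j+1$ is always accompanied by $\eps^j$. Since $\eps^j\|b\|_{j+1}\le C\eps^{j\sigma}\|b\|_1$, the truncation terms are $O(\ell^C\eps^{\sigma(M-1)})\|b\|_2$ in $L^2(\{|z|\le2\ell\})$. They are negligible for large $M$, and so is the effect of $\eta$.

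Finally, $\cH=\mu\cdot\chi+O(\eps^{2K})$, and by Lemma \ref{le:formal}
\[
\|D_\psi\cH[b]-\cL b\|_0\le C\eps^\tau\|b\|_2+C\sum_{1\le j\le M}\eps^j\|b\|_{j+2}\le C\eps^\sigma\|b\|_2 .\qedhere
\]
\end{proof}

We can now show that the approximate kernel moves in a definite direction with $t$.

\begin{proposition}\label{pr:mono}
Let $|\nabla_\xi\Phi|\le\eps^2$. Suppose that $\phi\in H_0$ satisfies $|Q_\zeta(\phi,\phi')|\le\eps^3\|\phi\|\|\phi'\|$ for all $\phi'\in H_0$. Then $\de_tQ_\zeta(\phi,\phi)\ge c\|\phi\|^2$.
\end{proposition}

\begin{proof}
Let $\|\phi\|=1$. Taking $\phi'=\phi^\perp$ in \eqref{Q} gives $\|\phi^\perp\|=o(1)$. Write $b_\phi=b^s+b^f$, with $b^s$ slow and $b^f$ orthogonal to all slow sections. We have
\[
\eps^2\langle\nabla b_\phi,\nabla b^f\rangle\ge c\eps^{2\sigma}\|b^f\|_{(\eps)}^2-C\eps^2\|b^f\|_0 .
\]
So the choice $\phi'=\eta\,b^f\cdot\nabla_zw$ gives $\|b^f\|_{(\eps)}=O(\eps^{\tau/2-2\sigma})=o(1)$.

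Since $Pb^s=0$, there is a slow $b$ with $\cL b=b^s$ and $\|b\|_2\le C$. By Lemma \ref{le:Y}, we can add to $b$ a bounded element of $\ker\cL$ so that $Y_b\in H_0$. Take $\phi'=Y_b$ and recall that $|\mu|\le C\eps^2$. We get $c_0\eps^2\|b^s\|_0^2\le C\eps^{2+\sigma}$, and hence $\|b^s\|_{(\eps)}=o(1)$.

Thus $\phi=\eta a_\phi Z+o(1)$ in $H$, and $\|a_\phi\|_{(\eps)}\ge c$. The choice $\phi'=\eta a_\phi Z$ gives $\eps^2\|\nabla a_\phi\|_0^2=\lambda\|a_\phi\|_0^2+o(1)$, so $\eps^2\|\nabla a_\phi\|_0^2\ge c$. The claim follows from \eqref{dQ} and the boundedness of $\de_tQ_\zeta$.
\end{proof}

\section{The reduced energy $\Phi$}

This is the only section where {\bf(A1)} and {\bf(A2)} are used. From semialgebraic geometry we need curve selection, Sard's theorem, the local conic structure and Hardt's triviality theorem; see \cite{BCR}. If $d=0$, the ball $B$ below is a point and the statements are trivial.

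\begin{lemma}\label{le:Phi0}
The polynomial $\Phi_0=\Phi(0,\cdot)-\Phi(0,0)$ satisfies {\bf(A1)} and {\bf(A2)}.
\end{lemma}

\begin{proof}
Let $\eps=0$, $\psi=\psi(0,\xi)$, and $\delta=|\xi||\mu|+|\xi|^{M-1}$. By \eqref{gradE}, $\cM(\psi)=\mu\cdot\chi+O(\delta)$ in $C^{0,1/2}$. The invertibility of $(1-P)\cL$ on $\ker P$ gives $\psi-\psi_\xi^0=O(\delta)$ in $C^{2,1/2}$. Hence $\nabla A\cdot\chi=P\cM(\psi^0_\xi)=\mu\cdot\chi+O(\delta)$.

By \eqref{mu} and {\bf(A1)}, it follows that $\nabla\Phi_0=c_0\nabla A+o(|\nabla A|)$, provided $M>m+1$. So all convex combinations of $\Phi_0$ and $c_0A$ have $0$ as their only critical point in a fixed ball. Their critical groups therefore coincide \cite[Chapter I]{Ch}.
\end{proof}

\begin{lemma}\label{le:class}
There are a closed ball $B\subset\R^d$ centered at $0$, numbers $\eps_1,\delta_0>0$, and a smooth semialgebraic function $\fc$ on $(0,\eps_1)$ such that $\tilde\Phi=\Phi-\fc(\eps)$ has the following properties.
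\begin{enumerate}
\item On $B$, $|\nabla_\xi\Phi|\ge c|\xi|^m-C\eps$. At the points of $\de B$ where $|\tilde\Phi|\le\delta_0$, the tangential gradient of $\Phi$ has norm at least $\delta_0$.
\item There are a finite simplicial pair $(\sC,\sC')$ of dimension $i\le d$, a class $[\sC]\in H_i(\sC,\sC')$, and a continuous family $\xi_\eps\colon\sC\to B$, such that $\tilde\Phi(\eps,\xi_\eps)\le0$ on $\sC$ and $\tilde\Phi(\eps,\xi_\eps)\le-\delta_0$ on $\sC'$.
\item There is a class $\alpha\in H^i\big((0,\eps_1)\times B,\{\tilde\Phi<0\}\big)$ which takes the value $1$ on $(\eps,\xi_\eps)_*[\sC]$ for every $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\Phi(0,0)=0$. Choose $B$ so small that $|\nabla\Phi_0|\ge c|\xi|^m$ on $B$, the sphere $\de B$ is transverse to $\{\Phi_0=0\}$, and $B\cap\{\Phi_0\le0\}$ is a cone. For small $\delta_0$, put $B^-=B\cap\{\Phi_0\le-2\delta_0\}$.

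Near the level $0$, and away from the origin, there is a pseudo-gradient field for $\Phi_0$ tangent to $\de B$. Its flow shows that $H_*(B\cap\{\Phi_0\le0\},B^-)$ is isomorphic to the critical groups of $\Phi_0$. Since both $B$ and the cone are contractible, this group is also isomorphic to $H_*(B,B^-)$. Take a nonzero $\mathsf z\in H_i(B,B^-)$. Let $\fc(\eps)$ be the infimum of the levels $s$ such that $\mathsf z$ is represented in $\{\Phi(\eps,\cdot)\le s\}\cup B^-$.

The function $\fc$ is continuous and $\fc(0)=0$, which gives (1). By the deformation lemma, $\fc(\eps)$ is a critical value of $\Phi(\eps,\cdot)$. For small $\eps$ these critical values form finitely many disjoint smooth semialgebraic branches, and $\fc$ is one of them.

Fix such an $\eps$. The semialgebraic set $\{\tilde\Phi\le0\}$ is a deformation retract of slightly higher sublevels, so it carries $\mathsf z$. By the definition of $\fc$, the image of $\mathsf z$ in $H_i(B,\{\tilde\Phi<0\})$ is not zero. A triangulation and duality give (2) and (3) for this $\eps$. By Hardt's theorem, the sets $B^-\subset\{\tilde\Phi<0\}\subset\{\tilde\Phi\le0\}\subset B$ form a trivial family over some interval $(0,\eps_1)$. The trivialization transports the cycle and the class to all $\eps$ in that interval.
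\end{proof}

\begin{lemma}\label{le:kuo}
Let $\vartheta>0$ and let $K'\ge1$ be an integer. For small $\eps$ and all $\xi\in B$,
\[
|\tilde\Phi|\le\eps^{K'}\quad\Longrightarrow\quad|\eps\,\de_\eps\tilde\Phi|\le\vartheta|\nabla_\xi\Phi|+\eps^{K'-1}.
\]
\end{lemma}

\begin{proof}
Otherwise the implication fails along a semialgebraic arc $\xi(\eps)\in B$, $\eps\to0$. Both $\xi(\eps)$ and $h(\eps)=\tilde\Phi(\eps,\xi(\eps))$ have convergent Puiseux expansions. Since $\xi$ is bounded, $\eps\xi'\to0$. Since $h=O(\eps^{K'})$, also $\eps h'=O(\eps^{K'})$. Then the identity $\eps\de_\eps\tilde\Phi=\eps h'-\nabla_\xi\Phi\cdot\eps\xi'$ gives a contradiction.
\end{proof}

\section{Existence via perturbation from symmetry}

Put
\[
\kappa=\eps_0^K,\qquad D=\eps_0^{-k-1},\qquad R=\eps_0^{-k-3},\qquad\varrho=\eps_0^{k+3},\qquad\Psi=\tilde\Phi/\kappa .
\]
Fix a smooth function $G\colon\R\to[0,1]$ with $G(0)=0$ and $G=1$ on $(-\infty,-\beta/2]$. Let $\pi$ be a smooth map of $B$ into $\{|\xi|\le2\eps_0^\tau\}$, with $|D\pi|\le C$, which is the identity on $\{|\xi|\le\eps_0^\tau\}$. Write $\zeta'=(t,\pi(\xi))$.

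For $t\in[-3\beta,0]$, $\xi\in B$ and $\varphi\in H_0$ with $\|\varphi\|\le2R$, define
\begin{gather*}
\cF_0=\Psi(\eps,\xi)+G(t)+\tfrac12Q_{\zeta'}(\varphi,\varphi),\qquad\cF=\cF_0+\mathsf r(\zeta',\varphi),\\
\mathsf r(\zeta,\varphi)=\kappa^{-1}\big(I_\zeta(v_\zeta+\sqrt\kappa\,\varphi)-\Phi(\eps,\xi)\big)-\tfrac12Q_\zeta(\varphi,\varphi).
\end{gather*}
The functional $\cF_0$ is even in $\varphi$. For $|\xi|\le\eps_0^\tau$, the functional $\cF$ differs from $\kappa^{-1}I_\zeta(v_\zeta+\sqrt\kappa\varphi)$ by a function of $t$ alone.

\begin{lemma}\label{le:r}
For small $\eps_0$, we have $|\mathsf r|+|\de_\zeta\mathsf r|+\|\nabla_\varphi\mathsf r\|\le\varrho$. Moreover, every sequence along which $\nabla_\varphi\cF\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
The main term of $DI_\zeta(v_\zeta)$ in Lemma \ref{le:approx} vanishes on $H_0$. So the terms of $\mathsf r$ of order $0$ and $1$ in $\varphi$ are $O(\eps^K)$, together with their derivatives. The rest of $\mathsf r$ comes from
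\[
\mathsf N(s,h)=F(s+h)-F(s)-f(s)h-\tfrac12f'(s)h^2 .
\]
Distinguishing the cases $|h|\le s/2$ and $|h|>s/2$, we find, for $0\le s\le s_0$,
\[
|\mathsf N|+|h\,\de_h\mathsf N|+|s\,\de_s\mathsf N|\le C|h|^{2+\gamma},\qquad|\de_h^2\mathsf N|\le C|h|^\gamma .
\]
By \eqref{vz}, $|\de_\zeta v_\zeta|\le C\ell^Cv_\zeta$. The Sobolev inequality reads $\eps_0^{-n}\int|\phi|^{2+\gamma}\le C\eps_0^{-k\gamma/2}\|\phi\|^{2+\gamma}$. Hence the rest and its derivatives are $O\big(\ell^C(\kappa\eps_0^{-k})^{\gamma/2}R^{2+\gamma}\big)$, which is $o(\varrho)$ by the choice of $K$.

The same bounds show that $\nabla_\varphi\mathsf r$ has Lipschitz constant $o(1)$ in $\varphi$. The form $Q_\zeta$ is the sum of a uniformly coercive form and a compact one, because $v_\zeta$ has compact support. The last assertion follows.
\end{proof}

\begin{lemma}\label{le:sol}
Suppose that $\nabla_{\xi,\varphi}\cF=0$ at a point with $|\xi|\le\eps_0^\tau$. Put $v=v_\zeta+\sqrt\kappa\varphi$. Then $u=\omega\cdot(v\circ\Theta_\zeta^{-1})$ solves \eqref{E}, and $\|v-v_\zeta\|_{L^\infty}=o(1)$.
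\end{lemma}

\begin{proof}
We have $DI_\zeta(v)=\eta\,(\nu\cdot\chi)\cdot\nabla_zw$ for some $\nu\in\R^d$. In particular $v\in H^2_{\rm loc}$. The functional $I_\zeta$ depends on $\xi$ only through the diffeomorphism $\Theta_\zeta$. So, as in \eqref{inv}, the equation $\de_{\xi_i}\cF=0$ becomes
\[
0=\int_E\eta\,(\nu\cdot\chi)\cdot\nabla_zw\,\Big(\de_{\xi_i}v_\zeta-\frac1\eps\,\de_{\xi_i}\psi_\zeta\cdot\nabla_zv\Big)=-\frac{c_0}\eps\big(\nu_i+o(1)|\nu|\big).
\]
Therefore $\nu=0$, and $u$ is a nonzero critical point of $I_\eps$. It is positive by the maximum principle.

Let $u_\zeta$ be the function corresponding to $v_\zeta$. It solves the same equation up to an error $O(\eps)$ in $L^\infty$, and $f$ is globally Lipschitz. The local boundedness of subsolutions, applied to $|u-u_\zeta|$ on balls of radius $\eps$, gives
\[
\|u-u_\zeta\|_{L^\infty}\le C\eps^{-k/2}\sqrt\kappa R+C\eps=o(1).
\]
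It also gives $u\to0$ at infinity. Thus $u<s_0$, and $f(u)=u^p$.
\end{proof}

The next lemma is the heart of the proof. If there is no solution, $\cF$ can be decreased with almost no change in $t$ and almost no growth of large $\varphi$.

\begin{lemma}\label{le:X}
Suppose that $\nabla_{\xi,\varphi}\cF$ does not vanish where $|\xi|\le\eps_0^\tau$. Then on $\{0\le\cF\le2\}$ there is a bounded, locally Lipschitz vector field $X=(X_t,X_\xi,X_\varphi)$, tangent to $\de B$, such that
\[
D\cF[X]\le-1,\qquad-D^{-2}\le X_t\le0,\qquad\|X_\varphi\|\le RD^{-2}\ \text{ where }\|\varphi\|\ge R .
\]
\end{lemma}

\begin{proof}
The conditions are convex. By a partition of unity, it suffices to find at each point an admissible vector with $D\cF[X]<-1$, bounded uniformly for fixed $\eps_0$. There are three cases.

\emph{Case 1: $|\xi|\ge\eps_0^\tau$.} By Lemma \ref{le:class}, $|\nabla_\xi\Psi|\ge c\eps_0^{1/2}/\kappa$. This is much larger than $|\nabla_\xi(\cF-\Psi)|\le CR^2$, so we move $\xi$ only. Since $|\tilde\Phi|\le C\kappa R^2$, near $\de B$ we can move it tangentially.

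\emph{Case 2: $|\xi|<\eps_0^\tau$ and $\|\varphi\|<R$.} By the hypothesis and Lemma \ref{le:r}, $\nabla_{\xi,\varphi}\cF$ is bounded away from zero. We move $(\xi,\varphi)$ only.

\emph{Case 3: $|\xi|<\eps_0^\tau$ and $\|\varphi\|\ge R$.} If $\|\nabla_\varphi\cF\|>2D^2/R$, we move $\varphi$ only. If $|\nabla_\xi\cF|>1$, we move $\xi$ only. Suppose that neither inequality holds. Then the functional $Q_\zeta(\varphi,\cdot)$ has norm at most $3D^2/R\le\eps^3\|\varphi\|$ on $H_0$. Consequently $|Q_\zeta(\varphi,\varphi)|\le6D^2$ and $|\Psi|\le4D^2$. Also $|\nabla_\xi\Psi|\le C\|\varphi\|^2$, so that $|\nabla_\xi\Phi|\le C\kappa R^2\le\eps^2$.

Proposition \ref{pr:mono} gives $\de_tQ_\zeta(\varphi,\varphi)\ge c\|\varphi\|^2$. Lemma \ref{le:kuo}, with $K'=K-2k-3$, gives
\[
|\de_t\Psi|\le C\vartheta\|\varphi\|^2+\eps_0^{-2k-4}.
\]
Recall that $R^2=\eps_0^{-2k-6}$. Choosing $\vartheta$ small, we obtain $\de_t\cF\ge cR^2>D^2$. So we can take $X=(-D^{-2},0,0)$.
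\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
We claim that, for each small $\beta$ and all $\eps_0$ small in terms of $\beta$, the hypothesis of Lemma \ref{le:X} fails. By Lemma \ref{le:sol}, this gives a solution for some $\eps\in[e^{-3\beta}\eps_0,\eps_0]$. It has the required profile by \eqref{vz}, since $\operatorname{dist}_g(x,\Sigma_{\psi_\zeta})=(1+o(1))\eps|z|$ for $|z|\le2\ell$. The theorem then follows by letting $\beta\to0$ slowly. So we suppose that the field $X$ exists, and derive a contradiction.

\smallskip\noindent\emph{Step 1: an equivariant map.} Let $S^{j-1}$ be the unit sphere of the space $W$ of Lemma \ref{le:index}, and let $(\sC,\sC')$ be as in Lemma \ref{le:class}. Put
\[
Y=\sC\times S^{j-1}\times[0,2],\qquad
\de Y=\big(\sC'\times S^{j-1}\times[0,2]\big)\cup\big(\sC\times S^{j-1}\times\{0,2\}\big).
\]
The antipodal map of $S^{j-1}$ acts freely on the cells of $Y$, and $\dim Y<D$. For a large constant $R_0\ge1$, define
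\[
h(x,e,s)=\big(t(s),\ \xi_{\eps(s)}(x),\ R_0(s-1)^+e\big),
\]
where $t(s)=-2\beta\min\{s,1\}$ and $\eps(s)=\eps_0\exp t(s)$. This map is equivariant with respect to $\varphi\mapsto-\varphi$. By Lemmas \ref{le:index} and \ref{le:class}, $\cF_0\circ h\le1$ on $Y$ and $\cF_0\circ h\le0$ on $\de Y$.

\smallskip\noindent\emph{Step 2: deformation cell by cell.} We deform $h$ equivariantly, keeping it fixed on $\de Y$. After stage $l=0,1,\dots$ we will have $\cF_0\le2(l+1)\varrho$ on the $l$-skeleton and $\cF_0\le1+2(l+1)\varrho$ on $Y$.

At stage $l$, choose one cell from each antipodal pair of $l$-cells not in $\de Y$. On its boundary, $\cF\le(2l+1)\varrho$. Move the points of its image that lie above this level along the flow of $X$, until they reach it. This takes time at most $2$, depends continuously on the point, and leaves the boundary of the cell fixed. Use the reflected homotopy on the opposite cell. Since $\cF_0$ is even and $|\cF-\cF_0|\le\varrho$, both cells end in $\{\cF_0\le(2l+2)\varrho\}$. Along the homotopy, $\cF_0$ exceeds its previous maximum by at most $2\varrho$. Extend the homotopy equivariantly to the higher cells by the usual retraction, which adds no new image points.

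Each stage lowers $t$ by at most $2D^{-2}$, and raises $\max\{R,\|\varphi\|\}$ by at most $2RD^{-2}$. There are at most $D+1$ stages, and $D\varrho=\eps_0^2$. Hence the deformation stays in the region $t\ge-3\beta$, $\|\varphi\|\le2R$, $\cF\le2$. We obtain an equivariant map $h'$, homotopic to $h$ relative to $\de Y$, with
\begin{equation}\label{low}
\cF_0\circ h'\le2(D+1)\varrho=o(1)\quad\text{on }Y .
\end{equation}

\smallskip\noindent\emph{Step 3: intersection.} Let $0<\delta<1$. We show that the image of $h'$ contains a point with
\begin{equation}\label{link}
\Psi\ge0,\qquad\Pi\varphi=0,\qquad\|\varphi\|=\delta .
\end{equation}
Otherwise the quotient $\bar Y=\sC\times\R P^{j-1}\times[0,2]$ is covered by the open sets $O_1$, $O_2$, $O_3$ on which $h'$ satisfies $\Psi<0$, $\Pi\varphi\ne0$ and $\|\varphi\|\ne\delta$, respectively.

The $(\eps,\xi)$-component of $h'$ pulls the class $\alpha$ of Lemma \ref{le:class} back to a class $\alpha'\in H^i(\bar Y,O_1)$. Let $\varpi$ be the generator of $H^1(\R P^{j-1})$. Over $O_2$ there is an odd map to $S^{j-2}$, so $\varpi^{j-1}$ comes from $H^{j-1}(\bar Y,O_2)$. We have $\|\varphi\|<\delta$ at $s=0$ and $\|\varphi\|>\delta$ at $s=2$. So the generator $\iota$ of $H^1([0,2],\{0,2\})$ comes from $H^1(\bar Y,O_3)$.

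Since the three sets cover $\bar Y$, the product $\alpha'\smile\varpi^{j-1}\smile\iota$ vanishes in $H^*(\bar Y,\de\bar Y)$. On the other hand, by homotopy invariance $\alpha'$ restricts to a class pulled back from $(\sC,\sC')$, with value $1$ on $[\sC]$. So the product takes the value $1$ on $[\sC]\times[\R P^{j-1}]\times[0,2]$. This contradiction proves \eqref{link}.

\smallskip
Consider the point given by \eqref{link}. If $t\ge-\beta/2$, Lemma \ref{le:index} gives $\cF_0\ge c\delta^2$. If $t<-\beta/2$, then $G=1$ and $\cF_0\ge1-C\delta^2$. For a small $\delta$ independent of $\eps_0$, both cases contradict \eqref{low}.
\end{proof}

\section{Analytic coefficients}

\begin{proof}[Proof of Theorem \ref{th:2}]
The integrand of $\cA$ is analytic in $(\psi,\nabla\psi)$, so the reduced function $A$ is real analytic \cite{Si1}. In case $(b)$, the origin is an isolated zero of $\nabla A$, and {\bf(A1)} is the \L ojasiewicz inequality.

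In case $(a)$, the origin is a strict local minimum of $A$. An analytic function is constant on its critical set near a given critical point. So the origin is an isolated critical point, and it satisfies {\bf(A2)}. In both cases Theorem \ref{th:1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
For $k=N-1$, the functional $\cA$ is the area in the metric $\Gamma^{2/(N-1)}g$. The hypothesis says that $\de\Lambda$ is strictly mean convex in this metric. Let $S_0$ be a component of $\de\Lambda$; it is not null-homologous in $\overline\Lambda$. Minimize the area among the cycles mod $2$ of the form $S_0+\de U$, where $U\subset\Lambda$ has finite perimeter.

By the standard theory \cite{Si2}, the minimizing sets $U$ form a nonempty compact family in $L^1$. By mean convexity the corresponding cycles lie in $\Lambda$, and they are smooth embedded hypersurfaces because $N\le7$. Choose a minimizer for which $U$ has the largest volume, and let $\Sigma$ be a component of its cycle.

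The hypersurface $\Sigma$ is two-sided and locally minimizing. So $\cL$ is a nonnegative scalar operator on a connected manifold, and $d\le1$. If $d=0$, Theorem \ref{th:1} applies. If $d=1$, then $\chi_1$ does not vanish and the analytic function $A$ has a minimum at $0$. If $A$ were constant, the graphs $\psi^0_\xi=\xi\chi_1+O(\xi^2)$ would give, for one sign of $\xi$, minimizers of larger volume. So the minimum has finite order, and {\bf(A1)} and {\bf(A2)} hold. Since $n=1$, every $p>1$ is admissible in Theorem \ref{th:1}.
\end{proof}

\end{document}
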